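\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.} \quad}
\newcommand{\proofc}{\noindent{\sc Proof} \ }
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_0^1}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tm}{T_{max}}
\newcommand{\sm}{S_{max}}

\begin{document}
\title{Outward boundary motion causes finite-time blow-up\\ in the one-dimensional Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the fully parabolic Keller-Segel system on an interval with prescribed moving endpoints, under homogeneous Neumann conditions. Solutions are known to be global if neither endpoint ever moves outward, and it has been asked whether this restriction is necessary. We prove that it is: at any instant at which an endpoint moves outward, however slowly, an open set of initial data leads to finite-time blow-up. These solutions approach an explicit boundary spike, and their total mass is asymptotic to $\frac{2}{c(T-t)}$, where $c$ is the speed of the endpoint at the blow-up time $T$. Up to a logarithm, no solution can blow up more slowly. In the absence of outward motion we obtain a dissipative estimate without any restriction on the speed of the boundary.
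\end{abstract}

\section{Introduction}

In the model of Keller and Segel \cite{KS}, cells climb the gradient of a signal that they release themselves. How far the resulting aggregation can go depends on the dimension. On fixed domains, densities may become infinite in finite time in two and more dimensions (\cite{HV}, \cite{W}), whereas on an interval all solutions are global and bounded \cite{OY}. In the latter case a large population can form narrow spikes (\cite{KKW}, \cite{CHWWZ}), but their height is limited by the conserved total mass.

Many habitats change in size while the cells move, growing tissue being a typical example \cite{PMO}. Huaccha Neyra, Matos Ascona, Santa Cruz Calder\'on and L\'opez-L\'azaro \cite{HMSL} have recently examined the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=u_{xx}-(uv_x)_x, & x\in I_t,\ t>t_0,\\[1mm]
\tau v_t=v_{xx}-\lambda v+u, & x\in I_t,\ t>t_0,\\[1mm]
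u_x=v_x=0, & x\in\partial I_t,\ t>t_0,\\[1mm]
u(x,t_0)=u_0(x),\quad v(x,t_0)=v_0(x),\qquad & x\in I_{t_0},
\end{array}\right.
\end{equation}
for the cell density $u$ and the signal concentration $v$ on $I_t:=(\al(t),\beta(t))$. Here and below, $\tau>0$, $\lambda>0$ and $t_0\in\R$ are arbitrary, and $\al,\beta\in C^1(\R)$ satisfy $\gam:=\beta-\al>0$. The further positive coefficients in \cite{HMSL} can be removed by rescaling $t$, $u$ and $v$.

At a moving endpoint, the Neumann condition does not prevent cells from entering or leaving. Indeed,
\begin{equation}\label{mass}
\mu(t):=\int_{I_t}u(\cdot,t)
\qquad\mbox{satisfies}\qquad
\mu'(t)=\beta'(t)u(\beta(t),t)-\al'(t)u(\al(t),t).
\end{equation}
Global existence is proved in \cite{HMSL} under the hypothesis that
\begin{equation}\label{in}
\al'\ge0\quad\mbox{and}\quad\beta'\le0\qquad\mbox{on }\R,
\end{equation}
which makes $\mu$ nonincreasing. The authors report that simulations on expanding intervals appear to blow up, and they ask whether (\ref{in}) is necessary for global existence (\cite[Question 1]{HMSL}). Earlier blow-up results in one dimension concern different equations, for instance with nonlinear diffusion \cite{CL} or with a drift generated by the boundary value of the density \cite{CM}. We are not aware of any proof of blow-up for (\ref{0}).

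\medskip\noindent
{\bf Main results.}
Our aim is to answer this question and to describe the singularities that arise. Throughout we assume that
\begin{equation}\label{init}
u_0\in C^0(\overline{I_{t_0}})\quad\mbox{and}\quad v_0\in W^{1,\infty}(I_{t_0})\qquad\mbox{are nonnegative.}
\end{equation}
Solutions are meant in the strong sense specified in Lemma \ref{lem_loc}; they are classical if $\al'$ and $\beta'$ are locally H\"older continuous. We first record that any singularity requires an unlimited, and rapid, supply of mass.

\begin{prop}\label{prop1}
Assume (\ref{init}). Then (\ref{0}) has a unique maximal solution, which is nonnegative and defined up to some $\tm\in(t_0,\infty]$. If $\tm<\infty$, then $\overline\mu(t):=\max_{[t_0,t]}\mu$ satisfies
\begin{equation}\label{p1}
\liminf_{t\nearrow\tm}\ (\tm-t)\,\overline\mu(t)\ln\overline\mu(t)>0.
\end{equation}
\end{prop}

Under (\ref{in}), this recovers global existence. Dissipativity was derived in \cite{HMSL} under an additional smallness condition on $\al'$ and $\beta'$. For the following estimate no such condition is needed.

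\begin{prop}\label{prop2}
Assume (\ref{in}) and (\ref{init}). Then $\tm=\infty$. If moreover $\gam\ge\gam_0>0$ on $[t_0,\infty)$ and $\mu(t_0)\le\mu_1$, then with some $C=C(\mu_1,\gam_0,\tau,\lambda)$ and $\omega:=\min\{1,\frac\lambda\tau\}$ we have
\[
\|u(\cdot,t)\|_{L^2(I_t)}^2+\|v(\cdot,t)\|_{W^{1,2}(I_t)}^2
\le Ce^{-\omega(t-t_0)}\Big(\|u_0\|_{L^2(I_{t_0})}^2+\|v_0\|_{W^{1,2}(I_{t_0})}^2\Big)+C
\]
for all $t>t_0$.
\end{prop}

Our main result shows that outward motion at any speed changes the picture. It involves the profile
\begin{equation}\label{U}
U(z):=\frac{1}{2\cosh^2\frac z2},\qquad z\ge0,
\end{equation}
for which $\int_0^zU=\tanh\frac z2$ and $U(z)\le2e^{-z}$.

\begin{theo}\label{theo3}
Suppose that $\al'(t_0)<0$, and let $K>0$ and $\varepsilon>0$. Then there exist $\delta>0$ and $\mu_\star>0$ with the following property. Assume (\ref{init}), that $\mu_0:=\int_{I_{t_0}}u_0\ge\mu_\star$, and that with $\xi:=x-\al(t_0)$,
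\begin{equation}\label{data}
\begin{split}
\big|u_0(x)-\mu_0^2U(\mu_0\xi)\big|&\le\delta\mu_0^2e^{-\mu_0\xi/2}+K,\\
\big|v_0'(x)+\mu_0\tanh\tfrac{\mu_0\xi}{2}\big|&\le\delta\mu_0e^{-\mu_0\xi/2}+K(1+\mu_0\xi)
\end{split}
\end{equation}
for a.e.~$x\in I_{t_0}$. Then $T:=\tm$ satisfies $T<t_0+\varepsilon$ and $\al'(T)<0$, and as $t\nearrow T$ we have
\begin{equation}\label{rate}
(T-t)\,\mu(t)\to\frac{2}{|\al'(T)|}
\qquad\mbox{and}\qquad
(T-t)^2\|u(\cdot,t)\|_{L^\infty(I_t)}\to\frac{2}{\al'(T)^2}
\end{equation}
as well as
\begin{equation}\label{profile}
\sup_{x\in I_t}\bigg|\frac{u(x,t)}{\mu^2(t)}-U\big(\mu(t)(x-\al(t))\big)\bigg|\to0.
\end{equation}
Moreover, there is $C>0$ such that
\begin{equation}\label{tail}
\int_x^{\beta(t)}u(\cdot,t)\le C\mu(t)e^{-\mu(t)(x-\al(t))/4}+C
\qquad\mbox{for all $t\in[t_0,T)$ and }x\in I_t.
\end{equation}
\end{theo}

By reflection, the same holds at the right endpoint if $\beta'(t_0)>0$. No assumption is made on the direction in which the opposite endpoint moves. The hypotheses can be met by adding a sufficiently heavy boundary spike to any given initial data, and they then persist under small perturbations. This leads to the announced answer.

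\begin{cor}\label{cor4}
The solutions of (\ref{0}) are global for all $t_0\in\R$ and all data fulfilling (\ref{init}) if and only if (\ref{in}) holds. If $\al'(t_0)<0$ or $\beta'(t_0)>0$, then the data for which $\tm<\infty$ contain a nonempty open subset of $C^0(\overline{I_{t_0}})\times W^{1,\infty}(I_{t_0})$.
\end{cor}

Unlike chemotactic collapse on fixed domains, this blow-up is fed through the boundary, and it has no bearing on models of growing domains in which mass is conserved. We also do not claim that every non-global solution of (\ref{0}) satisfies (\ref{rate}) and (\ref{profile}).

The proof combines rescaling with a Liouville theorem, a strategy known from the study of blow-up in semilinear heat and dispersive equations (\cite{MZ}, \cite{MM}). It further uses cumulated densities as in \cite{JL}, and a renormalised version of the classical Lyapunov functional (\cite{NSY}). The profile $U$ is the familiar inner approximation of stationary spikes (\cite{KKW}, \cite{CHWWZ}).

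\section{Formal motivation}

The following heuristics explain Theorem \ref{theo3} and are not used in its proof. If degradation and boundary motion are neglected, then for each $\mu>0$ the equations in (\ref{0}) have the equilibrium
\[
u=\mu^2U(\mu\xi),\qquad v_x=-\mu\tanh\frac{\mu\xi}2
\]
on the half-line $\{\xi>0\}$. It has mass $\mu$, width $\frac1\mu$ and boundary value $\frac{\mu^2}2$. If the endpoint moves outward at speed $c$ and the solution keeps this shape, then (\ref{mass}) turns into
\[
\mu'=\frac c2\,\mu^2,
\]
which predicts (\ref{rate}). The mass doubles within a time of order $\mu^{-1}$, whereas diffusion across the spike takes only a time of order $\mu^{-2}$. The spike should therefore be able to adjust, no matter how small $c$ is.

During one doubling time, however, the signal adapts only within a distance of order $\mu^{-1/2}$ from the endpoint. One has to show that cells do not escape from this shrinking region, that the spike does not detach from the boundary, and that the opposite endpoint does not interfere.

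\section{Boundedness properties. Proofs of Propositions \ref{prop1} and \ref{prop2}}

\subsection{Transformation to a fixed interval. Local existence}

As in \cite{HMSL} we introduce
\[
y:=\frac{x-\al(t)}{\gam(t)}\in[0,1]
\qquad\mbox{and}\qquad
s:=\int_{t_0}^t\gam^{-2}\in[0,s_\infty),\qquad s_\inf\!\phantom{}\!\!
\]
\vspace*{-9mm}

\noindent
where $s_\infty:=\int_{t_0}^\infty\gam^{-2}$, and we put $w(y,s):=\gam^2(t)u(x,t)$, $\rho(y,s):=v(x,t)$ and $q:=-\rho_y$. Then (\ref{0}) becomes
\begin{equation}\label{0w}
\left\{\begin{array}{ll}
w_s=w_{yy}+\big((q-b)w\big)_y+kw, \qquad & y\in(0,1),\ s>0,\\[1mm]
\tau\rho_s=\rho_{yy}+\tau bq-\ell\rho+w, & y\in(0,1),\ s>0,\\[1mm]
w_y=\rho_y=0, & y\in\{0,1\},\ s>0,
\end{array}\right.
\end{equation}
with the continuous coefficients
\[
b(y,s):=-\gam(t)\big(\al'(t)+\gam'(t)y\big),\qquad k(s):=\gam(t)\gam'(t),\qquad\ell(s):=\lambda\gam^2(t).
\]
We denote the initial values by $w_0$, $\rho_0$ and $q_0$, and the norm in $L^\infty((0,1))$ by $\|\cdot\|$.

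Let $\cN(\theta)$ and $\cD(\theta)$ be the Neumann and Dirichlet heat semigroups on $(0,1)$, and let $G(y,\eta,\theta)$ be the kernel of $\cN(\theta)$. The method of images shows that for $\theta>0$ in any bounded range,
\begin{equation}\label{G}
\theta^{\frac12}G+\theta|G_y|+\theta^{\frac32}|G_{y\eta}|\le Ce^{-\frac{|y-\eta|^2}{8\theta}}
\end{equation}
and
\begin{equation}\label{D}
\theta^{\frac12}\|\partial_y\cD(\theta)f\|+\theta^{\frac34}\big[\partial_y\cD(\theta)f\big]_{C^{1/2}([0,1])}\le C\|f\|.
\end{equation}

\begin{lem}\label{lem_loc}
Assume (\ref{init}). Then there exist $\sm\in(0,s_\infty]$ and a unique pair of functions $w,\rho\in C^0([0,1]\times[0,\sm))$ which attain the given initial values, solve (\ref{0w}) a.e., and satisfy
\[
\rho_y\in L^\infty((0,1)\times(0,s''))\qquad\mbox{and}\qquad w,\rho\in W^{2,1}_p((0,1)\times(s',s''))
\]
whenever $0<s'<s''<\sm$ and $p<\infty$. Both functions are nonnegative, and
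\begin{equation}\label{ext}
\mbox{if $\sm<s_\infty$, \quad then}\quad\limsup_{s\nearrow\sm}\big\{\|w(\cdot,s)\|+\|q(\cdot,s)\|\big\}=\infty.
\end{equation}
\end{lem}

\proof
By (\ref{G}) and an integration by parts, $\|\cN(\theta)f_y\|\le C\theta^{-1/2}\|f\|$ for all $f\in C^1([0,1])$, whatever the boundary values of $f$. Hence the standard contraction argument for the Duhamel formulation (cf.~\cite{HW}) applies in $C^0([0,1])\times W^{1,\infty}((0,1))$. The existence time depends only on the norm of the data and on bounds for the coefficients. Linear parabolic theory \cite{LSU} yields the stated regularity and nonnegativity. Since $\rho$ is bounded on bounded time intervals on which $w$ and $q$ are, (\ref{ext}) follows.
\qed

We let $\tm$ be the time corresponding to $\sm$, and collect some identities. Writing
\[
m(y,s):=\int_y^1w(\cdot,s),\qquad M(s):=m(0,s)=\gam(t)\mu(t),\qquad M_0:=M(0),
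\]
we see that $M\in C^1([0,\sm))$ with
\begin{equation}\label{M}
M'(s)=b(0,s)w(0,s)-b(1,s)w(1,s)+k(s)M(s),
\end{equation}
and that
\begin{equation}\label{m}
\cL m:=m_s-m_{yy}-(q-b)m_y-km=-b(1,s)w(1,s).
\end{equation}
For $\varphi,\psi\in C^2([0,1])$ with $\psi(0)=\psi(1)=0$, integration by parts gives
\begin{align}
\frac d{ds}\io\varphi w&=\io\big(\varphi''+(b-q)\varphi'+k\varphi\big)w-\Big[(\varphi'+b\varphi)w\Big]_{y=0}^{y=1},\label{ww}\\
\tau\frac d{ds}\io\psi q&=\io\psi''q+\io\psi'(w+\tau bq)-\ell\io\psi q.\label{wq}
\end{align}
Let $\Lambda(r,s):=\exp(-\frac1\tau\int_r^s\ell)\in(0,1]$ for $r\le s$. Differentiating the Duhamel formula for $\rho$, we find that
\begin{equation}\label{dq}
\begin{split}
q(y,s)={}&\Lambda(0,s)\big(\cD(\tfrac s\tau)q_0\big)(y)\\
&-\int_0^{s/\tau}\Lambda(s-\tau\theta,s)\io G_y(y,\eta,\theta)\,(w+\tau bq)(\eta,s-\tau\theta)\,d\eta\,d\theta.
\end{split}
\end{equation}
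Finally, $m-(1-y)M$ vanishes at both endpoints and solves the heat equation with source
\[
f:=-(q-b)w+km-b(1,s)w(1,s)-(1-y)M'.
\]
Its spatial derivative is $M-w$, so that for $0\le r\le s<\sm$,
\begin{equation}\label{dw}
w(\cdot,s)=\cN(s-r)w(\cdot,r)+M(s)-M(r)-\int_r^s\partial_y\cD(s-r')f(\cdot,r')\,dr'.
\end{equation}

\subsection{Estimates in terms of the total mass}

The two representations (\ref{dq}) and (\ref{dw}) control the solution by its mass, at the cost of a logarithm.

\medskip
\proofc of Proposition \ref{prop1}.\quad
In view of Lemma \ref{lem_loc}, only (\ref{p1}) needs to be shown. Let $\sm<s_\infty$, so that $b$, $k$ and $\ell$ are bounded up to time $\sm$. For $s<\sm$ we put
\[
N(s):=e+\sup_{r\le s}M(r),\qquad Z(s):=e+\sup_{r\le s}\|w(\cdot,r)\|\ge N(s),\qquad X(s):=1+\sup_{r\le s}\|q(\cdot,r)\|.
\]
By (\ref{G}), up to time $s$ the contribution of $w$ to (\ref{dq}) is bounded by a multiple of
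\[
\int_0^{\sm/\tau}\min\big\{Z\theta^{-\frac12},N\theta^{-1}\big\}d\theta\le c_1N\Big(1+\ln\frac ZN\Big),
\]
where here and below the constants $c_i$ are independent of $s$. The contribution of $bq$ is a convolution of $\|q\|$ with a multiple of $\theta^{-1/2}$. Hence the singular Gronwall lemma \cite[Lemma 7.1.1]{H} yields
\[
X\le c_2N\Big(1+\ln\frac ZN\Big).
\]
Next, for $h\in(0,1]$ and $s'\le s$ we apply (\ref{dw}) on $[(s'-h)_+,s']$. As $|f|$ is bounded by a multiple of $XZ$, from (\ref{G}) and (\ref{D}) we obtain $c_3\ge1$ such that
\[
Z\le c_3Nh^{-\frac12}+c_3XZh^{\frac12}.
\]
The choice $h:=(2c_3X)^{-2}$ shows that $Z\le4c_3^2NX$. Therefore $\frac XN\le c_4(\ln N+\ln_+\frac XN)$, which implies that $X\le c_5N\ln N$ and $Z\le c_6N^2\ln N$.

By (\ref{ext}), it follows that $N(s)\to\infty$ as $s\nearrow\sm$. Moreover, $N$ is locally Lipschitz, and (\ref{M}) gives $N'\le c_7N^2\ln N$ a.e. Thus
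\[
c_7(\sm-s)\ge\int_{N(s)}^{2N(s)}\frac{dn}{n^2\ln n}\ge\frac1{2N(s)\ln(2N(s))}.
\]
As $\gam$ and $\frac1\gam$ are bounded on $[t_0,\tm]$, this proves (\ref{p1}).
\qed

\subsection{Dissipativity in the absence of outward motion}

Here it is convenient to use the original variables, in which all boundary terms have a favourable sign.

\medskip
\proofc of Proposition \ref{prop2}.\quad
By (\ref{mass}), $\mu$ is nonincreasing, so that $\tm=\infty$ by Proposition \ref{prop1}. Since $|I_t|\ge\gam_0$ and $\mu\le\mu_1$, the Gagliardo-Nirenberg inequality provides $L=L(\mu_1,\gam_0)>0$ such that
\begin{equation}\label{gn}
\int_{I_t}u^4\le\mu_1\|u\|_{L^\infty(I_t)}^3\le4L\bigg(\int_{I_t}u_x^2+1\bigg).
\end{equation}
Let $F(t):=\int_{I_t}(u^2+L\tau v_x^2+\tau v^2)$. According to (\ref{in}), the motion of the endpoints makes a nonpositive contribution to $F'$. Hence for a.e.~$t>t_0$, with all integrals taken over $I_t$,
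\begin{align*}
&F'+2\int u_x^2+2L\int v_{xx}^2+2L\lambda\int v_x^2+2\lambda\int v^2
\le-\int u^2v_{xx}-2L\int uv_{xx}+2\int uv\\
&\hspace{30mm}\le2L\int v_{xx}^2+\lambda\int v^2+\frac1{4L}\int u^4+\Big(L+\frac1\lambda\Big)\int u^2.
\end{align*}
As $\int u^2\le\mu_1^{2/3}(\int u^4)^{1/3}$, Young's inequality and (\ref{gn}) give $(L+\frac1\lambda+1)\int u^2\le\int u_x^2+c_1$ with $c_1=c_1(\mu_1,\gam_0,\lambda)$. Using (\ref{gn}) once more, we arrive at $F'+\omega F\le c_1+1$, which implies the claim.
\qed

\section{Finite-time blow-up. Proof of Theorem \ref{theo3}}

From now on we assume that $\al'(t_0)<0$. We fix a positive $S<\min\{1,\tau,s_\infty\}$ which corresponds to a time less than $t_0+\varepsilon$, together with $a>0$ and $B\ge1$, such that
\begin{equation}\label{aB}
b(0,s)\ge4a\qquad\mbox{and}\qquad|b|,\ |k|,\ \frac\ell\tau\le B\qquad\mbox{for }s\in[0,S].
\end{equation}
After replacing $K$ by a suitable larger number $K\ge1$, we infer from (\ref{data}) that
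\begin{equation}\label{dataw}
\begin{split}
\big|w_0(y)-M_0^2U(M_0y)\big|&\le\delta M_0^2e^{-M_0y/2}+K,\\
\big|q_0(y)-M_0\tanh\tfrac{M_0y}2\big|&\le\delta M_0e^{-M_0y/2}+K(1+M_0y).
\end{split}
\end{equation}
We always suppose that $\delta\le\frac18$ and $M_0\ge1$. Constants may depend on $\tau$, $a$, $B$ and $K$, but not on $\delta$ or on the solution. From (\ref{dataw}) we then obtain
\begin{equation}\label{d1}
m(y,0)\le6M_0e^{-M_0y/2}+K,\qquad\io yw_0\le12+K,\qquad\|q_0\|\le4KM_0
\end{equation}
and, since $M_0(1+M_0y)^{-3/4}\ge\frac12$,
\begin{equation}\label{d2}
|q_0(y)-M_0(1-y)|\le CM_0(1+M_0y)^{-\frac34}+CM_0y.
\end{equation}

The argument will propagate the following three inequalities, in which $A\ge1$ is to be chosen later:
\begin{equation}\label{hyp}
\|w(\cdot,s)\|\le M^2(s),\qquad M'(s)\ge aM^2(s),\qquad\io yw(y,s)\,dy\le A
\qquad\mbox{for all }s\in[0,s_1].
\end{equation}
Here it is understood that $0\le s_1<\sm$ and $s_1\le S$. If (\ref{hyp}) holds, then $M$ increases, and $M'\le3BM^2$ by (\ref{M}). For $0\le r<s\le s_1$, this entails that
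\begin{equation}\label{h1}
M(r)\le\min\Big\{M(s),\frac1{a(s-r)}\Big\},\qquad\mbox{and in particular}\qquad s_1\le\frac1{aM_0},
\end{equation}
and that
\begin{equation}\label{h2}
0\le M(s)-\Lambda(r,s)M(r)\le4B\,M(s)\min\big\{1,M(s)(s-r)\big\}.
\end{equation}

\subsection{Consequences of concentration at the boundary}

Our first observation is that, on an intermediate scale, the signal gradient cannot distinguish the population from a point mass at the endpoint.

\begin{lem}\label{lem_q}
For each $A\ge1$ there exist $C_1>0$ and $M_1\ge1$ with the following property. If (\ref{dataw}) and (\ref{hyp}) hold and $M_0\ge M_1$, then for all $s\in[0,s_1]$ and a.e.~$y\in(0,1)$, with $M=M(s)$ and $z:=My$ we have
\begin{align}
|q(y,s)|&\le C_1M,\label{q1}\\
\Big|\frac{q(y,s)}M-1\Big|&\le C_1(1+z)^{-\frac34}+C_1M^{-\frac12}(1+z),\label{q2}\\
|q(y,s)|&\le4KM_0+C_1M^{\frac12}\qquad\mbox{if }y\ge\tfrac12.\label{q3}
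\end{align}
\end{lem}

\proof
In this proof, $C$ denotes constants which may also depend on $A$. The function $P(y,\theta):=-G_y(y,0,\theta)$ is the Poisson kernel of the Dirichlet heat problem for the endpoint $0$. Since $1-y$ is a stationary solution, and by comparison with the half-line,
\begin{equation}\label{P}
\int_0^\theta P(y,\cdot)+\big(\cD(\theta)[1-\eta]\big)(y)=1-y,
\qquad0\le P\le Cy\theta^{-\frac32}e^{-\frac{y^2}{4\theta}},
\qquad\cD(\theta)1\le\frac{Cy}{\sqrt\theta}.
\end{equation}
Abbreviating $\Lambda=\Lambda(s-\tau\theta,s)$, we split (\ref{dq}) as $q=q_1+q_2+q_3+q_4$, where
\begin{gather*}
q_1:=\Lambda(0,s)\cD(\tfrac s\tau)q_0,\qquad
q_2:=\int_0^{s/\tau}\Lambda\,P(y,\theta)M(s-\tau\theta)\,d\theta,\\
q_3:=\int_0^{s/\tau}\Lambda\io\big\{G_y(y,0,\theta)-G_y(y,\eta,\theta)\big\}w(\eta,s-\tau\theta)\,d\eta\,d\theta,
\end{gather*}
and where $q_4$ is the contribution of $\tau bq$. By (\ref{d1}) and (\ref{P}), $|q_1|\le4KM_0$ and $0\le q_2\le M$.

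\smallskip\noindent
{\em Step 1: The term $q_3$.} We claim that
\begin{equation}\label{q3e}
|q_3|\le CM(1+z)^{-\frac34}.
\end{equation}
For $\theta\le M^{-2}$ we estimate the two kernels separately and use $w\le M^2$. For larger $\theta$ we use the bound on $G_{y\eta}$ and the last inequality in (\ref{hyp}). This gives
\[
|q_3|\le M+CM^2\int_0^{M^{-2}}\theta^{-\frac12}d\theta+CA\int_{M^{-2}}^\infty\theta^{-\frac32}d\theta\le CM,
\]
so that we may assume $z\ge1$. If $\eta\le\frac y2$ or $\theta\ge y^2$, then (\ref{G}) implies that
\[
|G_y(y,0,\theta)-G_y(y,\eta,\theta)|\le C\eta\,\theta^{-\frac32}e^{-\frac{y^2}{32\theta}},
\]
whence these pairs $(\eta,\theta)$ contribute at most $\frac{CA}y$. For the remaining pairs we note that $m(\frac y2,\cdot)\le\frac{2A}y$. By (\ref{P}) and (\ref{G}), their contribution is at most
\[
\frac{2A}y+C\int_0^{y^2}\min\Big\{\frac{M^2}{\theta^{1/2}},\frac A{y\theta}\Big\}d\theta
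\le\frac{2A}y+CM^{\frac14}y^{-\frac78}\int_0^{y^2}\theta^{-\frac{15}{16}}d\theta
\le\frac{2A}y+CM^{\frac14}y^{-\frac34}.
\]
Since $\frac1y=\frac Mz$ and $M^{1/4}y^{-3/4}=Mz^{-3/4}$, this proves (\ref{q3e}).

\smallskip\noindent
{\em Step 2: Proof of (\ref{q1}) and (\ref{q3}).} By (\ref{G}),
\[
|q_4|\le C\int_0^s(s-r)^{-\frac12}\|q(\cdot,r)\|\,dr.
\]
The finite number $X:=\sup_{[0,s_1]}\|q\|/M$ therefore satisfies $X\le C+C\sqrt{s_1}X$. If $M_1$ is large, then (\ref{h1}) allows us to absorb the last term, which yields (\ref{q1}). Using (\ref{h1}) again, we then obtain
\begin{equation}\label{q4e}
|q_4|\le C\int_0^\infty r^{-\frac12}\min\Big\{M,\frac1{ar}\Big\}dr\le CM^{\frac12}.
\end{equation}
For $y\ge\frac12$, (\ref{h1}) and (\ref{P}) show that $q_2\le C\int_0^\infty\theta^{-5/2}e^{-1/(16\theta)}d\theta\le C$, while (\ref{q3e}) gives $|q_3|\le CM^{1/4}$. This proves (\ref{q3}).

\smallskip\noindent
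{\em Step 3: Proof of (\ref{q2}).} The identity in (\ref{P}) yields
\begin{align*}
q_1+q_2-M(1-y)={}&\Lambda(0,s)\cD(\tfrac s\tau)\big[q_0-M_0(1-\eta)\big]
+\big(\Lambda(0,s)M_0-M\big)\cD(\tfrac s\tau)[1-\eta]\\
&+\int_0^{s/\tau}P(y,\theta)\big\{\Lambda M(s-\tau\theta)-M\big\}d\theta.
\end{align*}
By (\ref{h2}) and (\ref{P}), the last two terms are bounded in modulus by
\[
CMy\,\frac{\min\{1,Ms\}}{\sqrt s}+CMy\int_0^\infty\theta^{-\frac32}\min\{1,M\theta\}\,d\theta\le CM^{\frac32}y.
\]
To treat the first term we use (\ref{d2}). The kernel of $\cD(\theta)$ is nonnegative, has integral at most $1$, and does not exceed $\frac Cy$ for $\eta\le\frac y2$. Moreover, $\cD(\theta)[\eta]\le y$ by comparison. The first term is thus bounded by
\[
CM_0(1+M_0y)^{-\frac34}+\frac Cy\int_0^{y/2}M_0(1+M_0\eta)^{-\frac34}d\eta+CM_0y
\le CM_0(1+M_0y)^{-\frac34}+CM_0y.
\]
The right-hand side increases with $M_0$, which may therefore be replaced by $M$. Together with (\ref{q3e}) and (\ref{q4e}), this establishes (\ref{q2}).
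\qed

According to (\ref{q2}), cells at distances between a large multiple of $M^{-1}$ and $M^{-3/4}$ are driven back toward the endpoint at a speed comparable to $M$. This suffices to retain all but a bounded amount of mass. It will be essential that this amount does not depend on $A$.

\begin{lem}\label{lem_m}
There exists $H>0$ such that for each $A\ge1$ one can find $C_2>0$ and $M_2\ge M_1$ with the following property. If (\ref{dataw}) and (\ref{hyp}) hold and $M_0\ge M_2$, then
\begin{equation}\label{mt}
m(y,s)\le C_2M(s)e^{-M(s)y/4}+H\qquad\mbox{for all $y\in[0,1]$ and }s\in[0,s_1].
\end{equation}
\end{lem}

\proof
We again write $z=M(s)y$, and we enlarge $M_2$ finitely many times, in dependence on $A$. By (\ref{q2}), there is $z_0=z_0(A)>0$ such that $q\ge\frac M2$ whenever $z_0\le z\le M^{1/4}$. We put $C_2:=6e^{z_0/4}$ and $\Phi:=C_2Me^{-z/4}$. With $\cL$ from (\ref{m}),
\[
\cL\Phi=\Big\{\frac{M'}M\Big(1-\frac z4\Big)-\frac{M^2}{16}+\frac{(q-b)M}4-k\Big\}\Phi.
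\]
For $z_0\le z\le M^{1/4}$, the expression in braces is at least $\frac{M^2}{16}-BM^{5/4}-BM-B\ge0$. For $M^{1/4}\le z\le M$, by (\ref{q1}) its modulus is bounded by a multiple of $M^2$, whereas $\Phi\le C_2M\exp(-\frac14M^{1/4})$. For large $M_2$ we thus have $\cL\Phi\ge-1$ wherever $z\ge z_0$.

Now let
\[
Y(s):=\int_0^sw(1,r)\,dr\qquad\mbox{and}\qquad h(s):=e^{Bs}\big(K+s+BY(s)\big).
\]
Then $\cL h\ge1+Bw(1,s)$, so that by (\ref{m}), $d:=m-\Phi-h$ satisfies $\cL d\le0$ where $z\ge z_0$. Furthermore, $d<0$ where $z\le z_0$ and at $y=1$, and $d(\cdot,0)\le0$ by (\ref{d1}). Since $q$ is bounded for $s\le s_1$, testing by $d_+$ and using Gronwall's lemma shows that
\begin{equation}\label{mh}
m\le\Phi+h\qquad\mbox{in }[0,1]\times[0,s_1].
\end{equation}

It remains to bound $Y$ by a constant independent of $A$. The constants $c_i$ below have this independence. We may assume that $\Phi(\frac12,\cdot)\le1$, so that (\ref{mh}) yields
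\[
m(\tfrac12,s)\le c_1+Be^BY(s)\qquad\mbox{with }c_1:=1+e^B(K+1).
\]
We fix $\zeta\in C^2([0,1])$ such that $\zeta=0$ on $[0,\frac12]$, $\zeta(1)=0$, $\zeta'(1)=1$ and $|\zeta|\le\frac1{2Be^B}$. For $\varphi=\zeta$, the boundary term in (\ref{ww}) is $-w(1,s)$. An integration in time therefore gives
\[
Y(s)\le c_1+\frac12Y(s)+c_2\int_0^s\kappa(r)\big(1+Y(r)\big)dr,
\qquad\kappa(r):=1+\|q(\cdot,r)\|_{L^\infty((\frac12,1))}.
\]
By (\ref{q3}), (\ref{h1}) and the inequality $M^{1/2}\le\frac1aM^{-3/2}M'$,
\[
\int_0^{s_1}\kappa\le1+\frac{4K}a+\frac{2C_1}{a\sqrt{M_0}}\le2+\frac{4K}a
\]
if $M_2$ is large. Gronwall's lemma hence shows that $Y\le c_3$, and (\ref{mt}) follows from (\ref{mh}) with $H:=e^B(K+1+Bc_3)$.
\qed

For the rest of the paper we fix
\begin{equation}\label{A}
A:=H+K+13,
\end{equation}
along with the corresponding numbers $C_1$, $C_2$ and $M_2$.

\subsection{A Liouville property on the half-line}

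On the scale of the spike, boundary motion and degradation disappear. The following lemma identifies the solutions of the resulting system that have been concentrated throughout their past. It requires no closeness to $U$.

\begin{lem}\label{lem_L}
Let $W,Q\in L^\infty(\R\times(-\infty,0))$ solve
\begin{equation}\label{lim}
W_\sig=(W_z+WQ)_z,\qquad\tau Q_\sig=Q_{zz}-W_z
\end{equation}
in the sense of distributions, where $W\ge0$ is even and $Q$ is odd with respect to $z$. Suppose that there is $C>0$ such that for a.e.~$z>0$ and $\sig<0$,
\begin{equation}\label{L1}
\int_0^\infty W(\cdot,\sig)=1,\qquad
n(z,\sig):=\int_z^\infty W(\cdot,\sig)\le Ce^{-\frac z4},\qquad
|Q(z,\sig)-1|\le C(1+z)^{-\frac34}.
\end{equation}
Then $W(z,\sig)=U(z)$ and $Q(z,\sig)=\tanh\frac z2$ for a.e.~$z>0$ and $\sig<0$.
\end{lem}

\proof
Both equations are heat equations whose source is the derivative of a bounded function. Interior H\"older estimates and repeated Schauder estimates on backward cylinders of unit size (\cite{LSU}) show that $W$ and $Q$ are smooth, with each derivative bounded. By the strong maximum principle, $W>0$. If $c_1>0$ bounds $|W_z|$ and $|W_{zz}|$, then $W^2\le2c_1n$ and $W_z^2\le2c_1W$. In particular, $W$ and $W_z$ decay exponentially as $z\to\infty$, uniformly in $\sig$.

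We introduce
\[
J:=-(W_z+WQ),\qquad V:=Q-1+n,\qquad g(n):=n-\frac{n^2}2.
\]
Then $J$ and $V$ vanish at $z=0$, we have $|V|\le c_2(1+z)^{-3/4}$, and
\[
W_\sig=-J_z,\qquad n_\sig=J,\qquad V_\sig=\frac1\tau V_{zz}+J.
\]
The integrand in
\[
E(\sig):=\int_0^\infty\Big\{W\ln W+g(n)+\frac12V^2\Big\}dz
\]
has an integrable majorant independent of $\sig$. The time derivative of the corresponding integral over $(0,R)$ equals
\[
\int_0^RJ\Big(\frac{W_z}W+1-n+V\Big)-\frac1\tau\int_0^RV_z^2
+\Big\{\frac1\tau VV_z-(1+\ln W)J\Big\}\Big|_{z=R}.
\]
Here $\frac{W_z}W+1-n+V=-\frac JW$. Since $|J|\le c_3\sqrt W$, the boundary term tends to zero as $R\to\infty$, uniformly in $\sig$. Consequently,
\begin{equation}\label{L2}
E(\sig_2)+\int_{\sig_1}^{\sig_2}\int_0^\infty\Big\{\frac{J^2}W+\frac{V_z^2}\tau\Big\}=E(\sig_1)
\qquad\mbox{for }\sig_1<\sig_2<0.
\end{equation}
Because $W=-n_z$, we have $\int_0^\infty W\ln g(n)\,dz=\io\ln g$. With $E_\star:=1+\io\ln g$ we can thus write
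\begin{equation}\label{L3}
E-E_\star=\int_0^\infty\Big\{W\ln\frac W{g(n)}-W+g(n)\Big\}+\frac12\int_0^\infty V^2\ge0.
\end{equation}
Equality holds precisely if $V=0$ and $-n_z=g(n)$. As $n(0,\sig)=1$, this means that $n=1-\tanh\frac z2$, and hence that $W=U$ and $Q=\tanh\frac z2$.

Since $E$ and $W$ are bounded, (\ref{L2}) provides $\sig_j\to-\infty$ along which $J$ and $V_z$ tend to zero in $L^2((0,\infty))$. Along a subsequence, $(W,n,V)(\cdot,\sig_j)$ converges in $C^1_{loc}([0,\infty))$ to some $(W_\star,n_\star,V_\star)$. Then $V_\star=0$, $n_\star(0)=1$, $n_\star'=-W_\star$ and $W_\star'=-(1-n_\star)W_\star$. Hence $W_\star-g(n_\star)$ is constant, and it vanishes because both terms decay. By dominated convergence, $E(\sig_j)\to E_\star$.

As $E$ is nonincreasing, it follows that $E\le E_\star$ on $(-\infty,0)$. We therefore have equality in (\ref{L3}) at all times.
\qed

\subsection{Convergence of rescaled solutions. Conclusion}

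The estimates of Lemmata \ref{lem_q} and \ref{lem_m} are what is needed to verify (\ref{L1}) for limits of rescaled solutions.

\begin{lem}\label{lem_c}
For $j\in\mathbb N$, let $(w_j,q_j)$ be a solution with mass function $M_{(j)}$. Suppose that it satisfies (\ref{dataw}) with $\delta=\delta_j$, that $M_{(j)}(0)\ge M_2$, and that (\ref{hyp}) holds on $[0,s_j]$. Assume that $R_j:=M_{(j)}(s_j)\to\infty$, and that
\[
R_j^2s_j\to\infty\qquad\mbox{or}\qquad\delta_j\to0.
\]
Then
\begin{equation}\label{c1}
\sup_{z\in[0,R_j]}\Big|R_j^{-2}w_j\Big(\frac z{R_j},s_j\Big)-U(z)\Big|\to0\qquad\mbox{as }j\to\infty.
\end{equation}
\end{lem}

\proof
It suffices to prove (\ref{c1}) along a subsequence, so we may assume that $\sig_j:=R_j^2s_j$ converges to some $\sig_\star\in[0,\infty]$. For $z\in[0,R_j]$ and $\sig\le0$, we let $s_j(\sig):=(s_j+R_j^{-2}\sig)_+$ and
\[
W_j(z,\sig):=R_j^{-2}w_j\Big(\frac z{R_j},s_j(\sig)\Big),\qquad
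Q_j(z,\sig):=R_j^{-1}q_j\Big(\frac z{R_j},s_j(\sig)\Big).
\]
For $\sig\le-\sig_j$, these functions coincide with the rescaled initial data. We have $0\le W_j\le1$ and $|Q_j|\le C_1$, and since $0\le M_{(j)}'\le3BR_j^2$,
\begin{equation}\label{c2}
1-\frac{3B|\sig|}{R_j}\le\frac{M_{(j)}(s_j(\sig))}{R_j}\le1.
\end{equation}
If $\sig_\star<\infty$, then $\delta_j\to0$, and (\ref{c2}) and (\ref{dataw}) show that
\begin{equation}\label{c3}
\|W_j(\cdot,-\sig_j)-U\|_{L^\infty((0,R_j))}\to0
\qquad\mbox{and}\qquad
Q_j(\cdot,-\sig_j)\to\tanh\tfrac z2\quad\mbox{in }L^\infty_{loc}([0,\infty)).
\end{equation}

\smallskip\noindent
{\em Step 1: Compactness.} Let $\sig$ range over a compact set. We apply (\ref{dw}) with $s=s_j(\sig)$ and $r=(s-R_j^{-2})_+$. Since $|f|\le CR_j^3$, by (\ref{D}) the integral there has $C^{1/2}$ seminorm at most $CR_j^{5/2}$. If $r>0$, then $\cN(s-r)w_j(\cdot,r)$ has Lipschitz constant at most $CR_j^3$ by (\ref{G}). Both bounds become independent of $j$ after rescaling.

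For large $j$, the case $r=0$ occurs only if $\sig_\star<\infty$. The rescaled initial data then have a common modulus of continuity by (\ref{c3}). This modulus is preserved by the Neumann semigroup, which acts by convolution on even periodic extensions.

Thus the functions $W_j(\cdot,\sig)$ have a common modulus of continuity on $[0,R_j]$. By (\ref{ww}), the maps $\sig\mapsto\int_0^\infty\varphi W_j(\cdot,\sig)$ are uniformly Lipschitz for each $\varphi\in C_0^\infty([0,\infty))$ and large $j$. Together these properties imply local equicontinuity in both variables. Along a subsequence, therefore, $W_j\to W$ locally uniformly in $[0,\infty)\times(-\infty,0]$, and $Q_j\to Q$ weakly-$\star$ in $L^\infty$ on bounded sets.

\smallskip\noindent
{\em Step 2: The limit problem.} Let $\varphi,\psi\in C_0^\infty(\R)$ be even and odd, respectively. For $\sig>-\sig_j$, (\ref{ww}) and (\ref{wq}) show that
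\[
\frac d{d\sig}\int_0^\infty\varphi W_j=\int_0^\infty(\varphi''-Q_j\varphi')W_j+o(1),
\qquad
\tau\frac d{d\sig}\int_0^\infty\psi Q_j=\int_0^\infty(\psi''Q_j+\psi'W_j)+o(1)
\]
as $j\to\infty$, the errors being uniformly of order $R_j^{-1}$. If $\sig_\star<\infty$, then both relations also hold for $\sig<-\sig_j$, by (\ref{c3}) and because $(U,\tanh\frac z2)$ is an equilibrium of (\ref{lim}). After even and odd extension, $(W,Q)$ hence solves (\ref{lim}) in $\R\times(-\infty,0)$.

Next, (\ref{mt}) and (\ref{c2}) give
\begin{equation}\label{c4}
\limsup_{j\to\infty}\int_z^{R_j}W_j(\cdot,\sig)\le C_2e^{-\frac z4}
\qquad\mbox{and}\qquad
\int_0^{R_j}W_j(\cdot,\sig)\to1,
\end{equation}
which imply the first two properties in (\ref{L1}). The third results from (\ref{q2}) and (\ref{c2}).

By Lemma \ref{lem_L} and continuity, $W(\cdot,0)=U$, so that the convergence in (\ref{c1}) holds on bounded intervals. Finally, (\ref{c4}) and the common modulus of continuity entail that $\limsup_{j\to\infty}\sup_{[z,R_j]}W_j(\cdot,0)$ tends to zero as $z\to\infty$. This proves (\ref{c1}).
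\qed

Since the limit profile satisfies each inequality in (\ref{hyp}) with room to spare, none of them can be the first to fail.

\begin{lem}\label{lem_b}
There exist $\delta\in(0,\frac18]$ and $M_3\ge M_2$ with the following property. If (\ref{dataw}) holds and $M_0\ge M_3$, then $\sm\le\frac1{aM_0}<S$, and (\ref{hyp}) is valid for all $s_1<\sm$.
\end{lem}

\proof
For $\delta\le\frac18$ and all large $M_0$, the three inequalities in (\ref{hyp}) are strict at $s=0$. Indeed, (\ref{dataw}), (\ref{M}) and (\ref{aB}) give $\|w_0\|\le\frac58M_0^2+K$ and
\[
M'(0)\ge4a\Big(\frac38M_0^2-K\Big)-B\big(3M_0^2e^{-M_0/2}+K\big)-BM_0,
\]
while $\io yw_0<A$ by (\ref{d1}) and (\ref{A}).

We claim that for small $\delta$ and large $M_0$ they remain strict for all $s<\min\{S,\sm\}$. Otherwise, by continuity we could find solutions $(w_j,q_j)$ and times $s_j$ as in Lemma \ref{lem_c}, with $\delta_j\to0$ and $M_{(j)}(0)\to\infty$, such that one of the three inequalities is an equality at $s_j$. From (\ref{c1}) and (\ref{M}), however, we obtain
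\[
\frac{\|w_j(\cdot,s_j)\|}{R_j^2}\to\frac12
\qquad\mbox{and}\qquad
\liminf_{j\to\infty}\frac{M_{(j)}'(s_j)}{R_j^2}\ge2a.
\]
Moreover,
\[
\io yw_j(y,s_j)\,dy=\int_0^{R_j}n_j(z)\,dz
\qquad\mbox{with}\qquad
n_j(z):=\frac1{R_j}\int_{z/R_j}^1w_j(\cdot,s_j).
\]
Here $n_j\to1-\tanh\frac z2$ locally uniformly by (\ref{c1}), and $n_j\le C_2e^{-z/4}+\frac H{R_j}$ by (\ref{mt}). Hence
\[
\limsup_{j\to\infty}\io yw_j(y,s_j)\,dy\le2\ln2+H<A.
\]
All three inequalities are therefore strict at $s_j$ for large $j$, and this contradiction proves the claim.

Now (\ref{h1}) shows that $\min\{S,\sm\}\le\frac1{aM_0}$. It remains to require that $M_3>\frac1{aS}$.
\qed

A second application of Lemma \ref{lem_c}, this time to a single solution, determines the behaviour at the blow-up time.

\medskip
\proofc of Theorem \ref{theo3}.\quad
We take $\delta$ and $M_3$ from Lemma \ref{lem_b} and put $\mu_\star:=M_3/\gam(t_0)$. Then $\sm<S$, so that $T<t_0+\varepsilon$ and $\al'(T)<0$ by the choice of $S$. In view of (\ref{ext}), (\ref{hyp}) and (\ref{q1}), the increasing function $M$ tends to infinity as $s\nearrow\sm$.

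For any sequence $s_j\nearrow\sm$ we thus have $M^2(s_j)s_j\to\infty$, and Lemma \ref{lem_c} applies. Since
\[
\frac{w(y,s)}{M^2(s)}=\frac{u(x,t)}{\mu^2(t)}
\qquad\mbox{and}\qquad
M(s)y=\mu(t)(x-\al(t)),
\]
this yields (\ref{profile}). In the same way, (\ref{tail}) follows from (\ref{mt}).

As $\mu(t)\to\infty$, (\ref{profile}) implies that
\[
\frac{u(\al(t),t)}{\mu^2(t)}\to\frac12,\qquad
\frac{\|u(\cdot,t)\|_{L^\infty(I_t)}}{\mu^2(t)}\to\frac12,\qquad
\frac{u(\beta(t),t)}{\mu^2(t)}\to0.
\]
By (\ref{mass}), therefore, $-(\frac1\mu)'(t)\to\frac12|\al'(T)|$ as $t\nearrow T$. Integrating over $(t,T)$ we obtain the first statement in (\ref{rate}), and then also the second.
\qed

It remains to exhibit data to which the theorem applies.

\medskip
\proofc of Corollary \ref{cor4}.\quad
Sufficiency of (\ref{in}) is contained in Proposition \ref{prop2}. If (\ref{in}) fails, then after a reflection we may assume that $\al'(t_0)<0$ for some $t_0$. Let $f\in C^0(\overline{I_{t_0}})$ and $g\in W^{1,\infty}(I_{t_0})$ be positive on $\overline{I_{t_0}}$, choose $K>\|f\|_{L^\infty}+\|g'\|_{L^\infty}$, and let $\delta$ and $\mu_\star$ be given by Theorem \ref{theo3} for $\varepsilon=1$. For large $\mu_0>\mu_\star$ we define, with $\xi=x-\al(t_0)$,
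\[
u_0(x):=f(x)+\nu\mu_0^2U(\mu_0\xi),\qquad
v_0(x):=g(x)+\mu_0\int_\xi^{\gam(t_0)}\tanh\frac{\mu_0\xi'}2\,d\xi',
\]
where $\nu$ is determined by the requirement $\int_{I_{t_0}}u_0=\mu_0$. Then $\nu\to1$ as $\mu_0\to\infty$. Since $U(z)\le2e^{-z}$, for large $\mu_0$ these data are positive and satisfy (\ref{data}) even with a smaller value of $K$. All expressions in (\ref{data}) depend continuously on $\mu_0$. Hence the hypotheses of Theorem \ref{theo3} hold in a full neighbourhood of $(u_0,v_0)$ in $C^0(\overline{I_{t_0}})\times W^{1,\infty}(I_{t_0})$.
\qed

\end{document}
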